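\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\wt{{\rm wt}\,}
\def\Res{{\rm Res}}
\def\ad{{\rm ad}\,}
\def\tr{{\rm tr}\,}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\g{{\mathfrak g}}
\def\1{{\bf 1}}
\def\pf{\noindent {\bf Proof: \,}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\Large {\bf Growth, free generation and $g$-rationality\\ of vertex operator algebras}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $g$ be an automorphism of finite order $T$ of a vertex operator algebra $V$ of CFT type. This paper studies what the semisimplicity of $A_g(V)$ says about $V$ when no cofiniteness or finite generation is assumed. If $V$ is freely generated, then $V$ is $g$-rational if and only if $A_g(V)$ is semisimple. This happens exactly when $V$ is the current algebra of a solvable Lie algebra which has a nondegenerate invariant form and no nonzero $g$-fixed vector. For each $T\ge3$ there are uncountably many such $g$-rational algebras with the same central charge and graded dimension. It is also shown that a self-dual $V$ with $A_g(V)$ nonzero and finite dimensional has at most exponential growth.
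\end{abstract}

\section{Introduction}

This paper is concerned with the twisted rationality of vertex operator algebras which need not be $C_2$-cofinite. The main result is a classification of the $g$-rational vertex operator algebras among the freely generated ones.

A vertex operator algebra $V$ is $g$-rational if its admissible $g$-twisted modules are completely reducible. In that case the associative algebra $A_g(V)$ of \cite{Z} and \cite{DLM} is semisimple. The converse is stated in \cite[Theorem 6.9]{DJ1} for simple $V$, under the additional hypothesis, expected there to be superfluous, that the irreducible admissible $g$-twisted modules are ordinary. We call the implication
$$A_g(V)\ \mbox{is semisimple}\ \Longrightarrow\ V\ \mbox{is $g$-rational}$$
the {\em Dong--Jiang criterion}. The decisive step in \cite{DJ1} is referred to the preprint \cite{DJ2}, and the recent literature treats the criterion as a conjecture even for $g=1$. We use nothing from \cite{DJ1} or \cite{DJ2} in the proofs.

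For $g=1$ and $V$ simple, self-dual and of CFT type, the criterion was proved in \cite{M} when $V$ is $C_2$-cofinite, in \cite{DGRZ} when $V$ is strongly finitely generated, and in \cite{DRXZ} when $V$ is unitary. The last two papers proceed by showing that $V$ is $C_2$-cofinite. That route is closed for $g\ne1$, since a Heisenberg vertex operator algebra is $g$-rational for $g=-1$.

We prove the criterion for two classes of algebras which are far from $C_2$-cofinite. The first consists of the freely generated vertex operator algebras, with finitely or infinitely many generators. Here the answer is complete (Theorem \ref{tmain}): $V$ is $g$-rational precisely when it is the current algebra $V(\g,\kappa)$ of a solvable Lie algebra $\g$ with a nondegenerate invariant form $\kappa$, and $g$ fixes no nonzero vector of $\g$. Simplicity, self-duality and finite generation of $V$ are conclusions, and so is the fact that the irreducible twisted module is ordinary. For $T=2$ only the Heisenberg algebras occur. For each $T\ge3$ there are continuous families (Theorem \ref{tfam}). In particular, a simple self-dual $g$-rational algebra with a nonzero twisted module need not have reductive $V_1$, and need not be defined over the field of algebraic numbers.

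The second class consists of the self-dual algebras whose growth is faster than exponential. We show that a nonzero finite dimensional $A_g(V)$ bounds $\dim V_n$ exponentially (Theorem \ref{tgrowth}). For this class, then, $A_g(V)$ is semisimple only when there is no nonzero admissible twisted module.

These results fall short of the criterion for all simple vertex operator algebras, which we have not been able to prove or disprove.

Several of the ingredients are known. The use of a polynomial relation for the conformal vector to obtain generators goes back to \cite{DZ} in the untwisted case. The basis theorem for the twisted Zhu algebra of a freely generated vertex algebra is from \cite{DK}. Current algebras and Sugawara vectors for nonreductive Lie algebras were studied in \cite{Li}, \cite{Mo} and \cite{FS}. The relation between trivectors and two-step nilpotent Lie algebras with an invariant form is from \cite{NR}.

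\section{The associative algebra $A_g(V)$}

Throughout, $V=\bigoplus_{n\ge0}V_n$ is a vertex operator algebra over $\C$ of CFT type. Thus $V_0=\C\1$ and each $V_n$ is finite dimensional. Let $g$ be an automorphism of order $T$, and for $0\le r<T$ put $V^r=\{v\in V\mid gv=e^{-2\pi ir/T}v\}$. We use the definitions of twisted modules in \cite{DLM}.

Let $M=\bigoplus_{n\in\frac1T\Z_+}M(n)$ be an admissible $g$-twisted module. For homogeneous $u\in V^r$ and $k\in\frac rT+\Z$ write
$$u(k)=u_{\wt u-1+k}.$$
Put $u(k)=0$ for the other values of $k$, and extend linearly in $u$. Then $u(k)$ maps $M(n)$ to $M(n-k)$. Set $o(u)=u(0)$, and let $\Omega(M)$ be the common kernel of the $u(k)$ with $k>0$.

Put $\delta_0=1$ and $\delta_r=0$ for $r>0$. The space $O_g(V)$ is spanned by the vectors
$$u\circ_gv=\Res_z\frac{(1+z)^{\wt u-1+\delta_r+r/T}}{z^{1+\delta_r}}Y(u,z)v$$
with $u\in V^r$ homogeneous. For homogeneous $u\in V^0$ let $u*v=\Res_zz^{-1}(1+z)^{\wt u}Y(u,z)v$. We denote the image of $v$ in $A_g(V)=V/O_g(V)$ by $[v]$. The following facts are from \cite{DLM}.

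\begin{theorem}\label{tdlm}
(1) $A_g(V)$ is an associative algebra, possibly zero, under the product induced by $*$. Its identity is $[\1]$, and $[\omega]$ is central.

(2) $\Omega(M)$ is an $A_g(V)$-module on which $[v]$ acts as $o(v)$.

(3) The map $M\mapsto M(0)$ is a bijection between the isomorphism classes of irreducible admissible $g$-twisted modules with $M(0)\ne0$ and those of simple $A_g(V)$-modules.

(4) If $V$ is $g$-rational, then $A_g(V)$ is finite dimensional and semisimple.
\end{theorem}

Semisimple means semisimple Artinian, and the zero algebra is included. Since $A_g(V)$ has countable dimension, and $\C$ is the only complex division algebra of countable dimension, a semisimple $A_g(V)$ is finite dimensional.

For a set $S$ of homogeneous eigenvectors of $g$, put
$$S_-M=\sum_{u\in S}\sum_{k>0}u(-k)M.$$
This is a graded subspace of $M$ which is stable under $L(0)$.

\begin{lem}\label{lmodes}
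Let $u\in V^r$ and $v\in V^s$ be homogeneous, and let $S=\{u,v\}$. Then $o(u\circ_gv)M\subseteq S_-M$. If $r=s=0$, then also $(o(u*v)-o(u)o(v))M\subseteq S_-M$.
\end{lem}

\pf We may assume that $T$ divides $r+s$, since otherwise $o(u\circ_gv)=0$. For $l\in\Z$ and $\varepsilon\in\frac rT+\Z$ the twisted Jacobi identity gives
\begin{multline*}
\sum_{j\ge0}\binom{\wt u-1+\varepsilon}{j}o(u_{l+j}v)\\
=\sum_{j\ge0}(-1)^j\binom lj\Big(u(\varepsilon+l-j)v(j-\varepsilon-l)-(-1)^lv(-\varepsilon-j)u(\varepsilon+j)\Big).
\end{multline*}
For $\varepsilon=\delta_r+r/T$ and $l=-1-\delta_r$ the left side is $o(u\circ_gv)$. Here $\varepsilon+l<0<\varepsilon$, so each term on the right maps $M$ into $S_-M$. For $r=0$, $\varepsilon=1$ and $l=-1$ the left side is $o(u*v)$, and the same holds for each term on the right except $u(0)v(0)$. \qed

\begin{lem}\label{lrel}
Let $p$ be a polynomial with $p([\omega])=0$ in $A_g(V)$. There is a finite set $S$ of homogeneous eigenvectors of $g$ such that
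$$p(L(0))M\subseteq S_-M$$
for every admissible $g$-twisted module $M$.
\end{lem}

\pf Write $p(x)=\sum_jp_jx^j$. Put $\omega^{(0)}=\1$ and $\omega^{(j+1)}=\omega*\omega^{(j)}$. Then $\sum_jp_j\omega^{(j)}$ is a finite sum $\sum_iu^i\circ_gv^i$, where the $u^i,v^i$ are homogeneous eigenvectors of $g$. Let $S$ consist of these vectors, $\omega$, and the homogeneous components of the $\omega^{(j)}$ for $j\le\deg p$. By Lemma \ref{lmodes} and induction on $j$, the operator $o(\omega^{(j)})-L(0)^j$ maps $M$ into $S_-M$ for $j\le\deg p$. So does each $o(u^i\circ_gv^i)$, and the lemma follows. \qed

\begin{coro}\label{cdim}
Let $p$ and $S$ be as in Lemma \ref{lrel}. Let $M$ be an irreducible admissible $g$-twisted module with $0<\dim M(0)<\infty$, and let $h$ be the eigenvalue of $L(0)$ on $M(0)$. If $p(h+n)\ne0$ for all positive $n\in\frac1T\Z$, then for $N\in\Z_+$
$$\sum_{n\le N}\dim M(n)\le(1+|S|)^{TN}\dim M(0).$$
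\end{coro}

\pf Since $M(0)$ generates $M$, the operator $L(0)$ acts as $h+n$ on $M(n)$. For $n>0$ Lemma \ref{lrel} therefore gives
$$M(n)=\sum_{u\in S}\sum_{k>0}u(-k)M(n-k).$$
Hence $\dim M(n)\le|S|\sum_{m<n}\dim M(m)$, and the bound follows by induction. \qed

\begin{prop}\label{pscalar}
Suppose that $A_g(V)$ is semisimple and $[\omega]=h[\1]$ for some $h\in\C$. Then $V$ is $g$-rational, and each irreducible admissible $g$-twisted module is ordinary.
\end{prop}

\pf Take $p(x)=x-h$ in Lemma \ref{lrel}. The second assertion follows from Corollary \ref{cdim}.

Let $M$ be any admissible $g$-twisted module. We claim that $M(n)$ is annihilated by $\prod_{0\le j\le n}(L(0)-h-j)$, where $j$ runs through $\frac1T\Z$. The factor with $j=0$ maps $M(n)$ into the sum of the spaces $u(-k)M(n-k)$ with $k>0$. By induction on $n$, each of these is annihilated by the product of the factors with $k\le j\le n$. This proves the claim. Thus $M$ is the direct sum of the eigenspaces $M_{h+j}$ of $L(0)$, with $j\in\frac1T\Z_+$.

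It follows that $M_h\subseteq\Omega(M)$, and the reverse inclusion holds by Theorem \ref{tdlm} (2). For $j>0$ we have $M_{h+j}\subseteq S_-M$, so $M_h$ generates $M$.

Write each $M_h\cap M(n)$ as a sum of simple $A_g(V)$-modules, and let $E$ be one of them. By weak associativity, the submodule $W$ generated by $E$ is spanned by the vectors $u(k)w$ with $u\in V$ and $w\in E$. Hence $W\cap M_h=E$. The lowest degree subspace of a nonzero graded submodule of $W$ lies in $\Omega(M)\cap W=E$, and so equals $E$. Therefore $W$ is irreducible, and $M$ is a sum of irreducible submodules. \qed

\section{The growth of $V$}

In this section $V$ is self-dual, that is, it has a nondegenerate invariant bilinear form $(\cdot,\cdot)$. We first show that a vector of weight at most $N$ is determined by its action between the top of a twisted module and the degrees at most $N$. Put $V_{\le N}=\bigoplus_{n\le N}V_n$.

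\begin{prop}\label{pinj}
Let $M$ be an admissible $g$-twisted module. Take $w\in M(0)$ and $w'\in M(0)^*$ with $w'(w)=1$. For every $N\in\Z_+$ the linear map
$$V_{\le N}\to\bigoplus_{0\le k\le N}\big(M(k)\oplus M(k)^*\big),\qquad v\mapsto\big(v(-k)w,\ w'\circ v(k)\big)_k$$
is injective.
\end{prop}

\pf Extend $w'$ by zero on the positive degrees. The kernel is the sum of its intersections with the $V^r$, because the modes of different eigencomponents have different indices. Suppose that $0\ne v\in V^r$ lies in the kernel. Let $v'\in V_e$ be its nonzero component of largest weight. Since $o(\1)w=w$, we have $1\le e\le N$.

Choose $a\in V_e$ with $(a,v')\ne0$. By invariance,
$$(a,v')=(-1)^e\sum_{j\ge0}\frac1{j!}\big(\1,(L(1)^ja)_{2e-j-1}v'\big).$$
So there is a homogeneous $u$ of weight $d\le e$ with $u_{d+e-1}v'=\lambda\1$ and $\lambda\ne0$. We may take $u$ in some $V^s$, and then $T$ divides $r+s$. Since $V$ has no negative weights,
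$$u_{d+e-1}v=\lambda\1,\qquad u_jv=0\quad(j\ge d+e).$$

For $k\in\frac sT+\Z$ the commutator formula gives
\begin{equation}\label{epoly}
w'\big([u(k),v(-k)]w\big)=\sum_{j=0}^{d+e-1}\binom{d-1+k}{j}w'\big(o(u_jv)w\big).
\end{equation}
The right side is a nonzero polynomial in $k$, of degree exactly $d+e-1\le2N-1$.

On the other hand, the left side vanishes whenever $|k|\le N$. For $k>0$ this is because $u(k)w=0$ and $v(-k)w=0$. For $k<0$ it is because $w'\circ u(k)=0$ and $w'\circ v(-k)=0$. For $k=0$ we have $v(0)w=0$ and $w'\circ v(0)=0$. The interval $[-N,N]$ contains at least $2N$ points of $\frac sT+\Z$, which is a contradiction. \qed

We can now prove the first main theorem.

\begin{theorem}\label{tgrowth}
Let $V$ be a self-dual vertex operator algebra of CFT type and $g$ an automorphism of finite order. If $A_g(V)$ is nonzero and finite dimensional, then there is a constant $C$ such that $\dim V_n\le C^n$ for all $n\ge0$.
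\end{theorem}

\pf Let $p$ be the minimal polynomial of $[\omega]$, and let $h$ be a root of $p$ with largest real part. The central element $[\omega]-h[\1]$ is not invertible, so it annihilates some simple $A_g(V)$-module. Let $M$ be the corresponding irreducible admissible $g$-twisted module. By the choice of $h$, Corollary \ref{cdim} applies to $M$. Together with Proposition \ref{pinj} it gives
$$\dim V_{\le N}\le2(1+|S|)^{TN}\dim M(0)$$
for all $N\in\Z_+$. \qed

\begin{coro}
Let $V$ be self-dual of CFT type, and suppose that $(\dim V_n)^{1/n}$ is unbounded. Then the following are equivalent: $V$ is $g$-rational; $A_g(V)$ is semisimple; $V$ has no nonzero admissible $g$-twisted module.
\end{coro}

\pf The first condition implies the second by Theorem \ref{tdlm}. The second gives $A_g(V)=0$ by Theorem \ref{tgrowth}. This implies the third, because $\Omega(M)\ne0$ for every nonzero admissible $M$. The third implies the first trivially. \qed

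\section{Solvable current algebras}

Let $\g$ be a finite dimensional Lie algebra with an invariant symmetric bilinear form $\kappa$. Denote by $V(\g,\kappa)$ the vacuum module for the affine Lie algebra with relations
$$[a(m),b(n)]=[a,b](m+n)+m\kappa(a,b)\delta_{m+n,0}.$$
It is a graded vertex algebra whose weight one subspace is $\g$.

For a symmetric tensor $t=\sum_ia_i\otimes b_i$ in $\g\otimes\g$, put
$$\omega_t=\sum_ia_i(-1)b_i(-1)\1,\qquad C_t=\sum_i\ad a_i\,\ad b_i.$$
For $x\in\g$ the relations give
\begin{equation}\label{esug}
x(1)\omega_t=2\sum_i\kappa(x,a_i)b_i+C_tx,\qquad x(n)\omega_t=0\quad(n\ge2).
\end{equation}
If $t$ is $\g$-invariant, then also $x(0)\omega_t=0$.

\begin{lem}\label{lnil}
Let $\g$ be solvable and $t$ a $\g$-invariant symmetric tensor. Let $E$ be a finite dimensional $\g$-module on which the center of $\g$ acts as zero. Then $\sum_ia_ib_i$ is nilpotent on $E$. In particular, $C_t$ is nilpotent.
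\end{lem}

\pf By Lie's theorem, each eigenvalue has the form $\sum_i\lambda(a_i)\lambda(b_i)$, where $\lambda$ is the character of a composition factor of $E$. This number is $\lambda(z)$ with $z=\sum_i\lambda(a_i)b_i$. By the invariance of $t$,
$$[x,z]=-\sum_i\lambda([x,a_i])b_i=0$$
for all $x\in\g$. So $z$ is central and $\lambda(z)=0$. \qed

The conformal vector in the next proposition is that of \cite{Mo} and \cite{FS}. We include the short verification.

\begin{prop}\label{psolv}
Let $\g$ be solvable and $\kappa$ nondegenerate. Then $V(\g,\kappa)$, with its natural grading, is a simple self-dual vertex operator algebra of CFT type and central charge $\dim\g$. Its conformal vector is the only vector $\omega$ of weight two such that
\begin{equation}\label{echar}
x(0)\omega=0,\qquad x(1)\omega=x,\qquad x(2)\omega=0\qquad(x\in\g).
\end{equation}
Every automorphism of $(\g,\kappa)$ extends to an automorphism of this vertex operator algebra.
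\end{prop}

\pf Let $\{a_i\}$ and $\{a^i\}$ be dual bases of $\g$, and put $C=\sum_i\ad a_i\,\ad a^i$. This operator is symmetric for $\kappa$, commutes with $\ad\g$, and is nilpotent by Lemma \ref{lnil}. Put
$$F=(2+C)^{-1},\qquad t=\sum_iFa_i\otimes a^i.$$
The tensor $t$ is symmetric and invariant. Since $F$ commutes with $\ad\g$, we have $[Fx,y]=F[x,y]$, so $C_t=FC$. By (\ref{esug}), the vector $\omega=\omega_t$ satisfies (\ref{echar}).

Write $L(m)=\omega_{m+1}$. Skew symmetry and (\ref{echar}) give
$$[L(m),x(n)]=-nx(m+n).$$
Hence $L(-1)$ is the translation operator and $L(0)$ is the grading operator. Moreover $L(1)\omega=0$ by the symmetry of $t$, and
$$L(2)\omega=(\tr F)\1=\tfrac12(\dim\g)\1.$$
So $\omega$ is a conformal vector of central charge $\dim\g$.

Let $E_n$ be the space of vectors of weight $n$ which are annihilated by all $x(k)$ with $k>0$. It is a finite dimensional $\g$-module on which the center acts as zero. On $E_n$ we have $L(0)=\sum_i(Fa_i)(0)a^i(0)$, which is nilpotent by Lemma \ref{lnil}. Therefore $E_n=0$ for $n>0$.

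The lowest weight subspace of a nonzero ideal lies in some $E_n$, so $V(\g,\kappa)$ is simple. Since $L(1)\g=0$, it is self-dual by \cite{L1}. The difference of two solutions of (\ref{echar}) lies in $E_2=0$. This proves uniqueness, and it follows that the natural extension of an automorphism of $(\g,\kappa)$ fixes $\omega$. \qed

\section{$g$-rationality}

We first recall free generation. Put $V_+=\bigoplus_{n>0}V_n$. Let $C_1(V)$ be the span of $L(-1)V$ and the vectors $u_{-1}v$ with $u,v\in V_+$. Let $X$ be a graded complement of $C_1(V)$ in $V_+$, with a homogeneous basis $\{x^i\}$. For any total order on the operators $x^i_{-n}$ with $n\ge1$, the ordered monomials
\begin{equation}\label{emon}
x^{i_1}_{-n_1}\cdots x^{i_k}_{-n_k}\1
\end{equation}
span $V$ (see \cite{KL} and \cite{L2}). The algebra $V$ is {\em freely generated} if they form a basis. This is equivalent to
$$\sum_{n\ge0}(\dim V_n)q^n=\prod_{d\ge1}\prod_{n\ge d}(1-q^n)^{-\dim X_d},$$
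so it does not depend on the choice of $X$, the basis or the order. We take $X$ to be $g$-stable and the $x^i$ to be eigenvectors of $g$. Note that $X_1=V_1$, and that $X$ may be infinite dimensional.

We need the following basis theorem from \cite[Theorem 3.25 and Corollary 3.26]{DK}.

\begin{theorem}\label{tdk}
Suppose that $V$ is freely generated. Then the ordered monomials in the elements $[x^i]$ with $gx^i=x^i$, including the empty monomial, form a basis of $A_g(V)$.
\end{theorem}

We also use a theorem of Borel and Mostow \cite{BM}: a finite dimensional complex Lie algebra is solvable if it has a semisimple automorphism without nonzero fixed vectors. Recall that $V_1$ is a Lie algebra under $[a,b]=a_0b$, with the invariant symmetric form given by $a_1b=\kappa(a,b)\1$.

Here is the second main theorem.

\begin{theorem}\label{tmain}
Let $V$ be a freely generated vertex operator algebra of CFT type and $g$ an automorphism of finite order $T$. The following are equivalent.

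(1) $V$ is $g$-rational.

(2) $A_g(V)$ is semisimple.

(3) $A_g(V)$ is finite dimensional.

(4) The Lie algebra $\g=V_1$ is solvable, $\kappa$ is nondegenerate, $g$ has no nonzero fixed vector in $\g$, and $V$ is the vertex operator algebra $V(\g,\kappa)$ of Proposition \ref{psolv}.

In this case $V$ is simple and self-dual, and $A_g(V)=\C$. There is exactly one irreducible admissible $g$-twisted module up to isomorphism and shift of degree, and it is ordinary.
\end{theorem}

\pf We have seen in Section 2 that (1) implies (2) and that (2) implies (3).

Assume (3). By Theorem \ref{tdk}, $g$ has no nonzero fixed vector in $X$. In particular it has none in $\g$, so $\g$ is solvable. By freeness, the map $t\mapsto\omega_t$ from symmetric tensors to $V_2$ is injective, and
$$V_2=X_2\oplus L(-1)\g\oplus\{\omega_t\mid t\in S^2\g\}.$$
The three summands are $g$-stable, and the first two contain no nonzero fixed vector. Since $g\omega=\omega$, we obtain $\omega=\omega_t$ for a symmetric tensor $t=\sum_ia_i\otimes b_i$.

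We next show that $\kappa$ is nondegenerate. For $x\in V_1$, skew symmetry gives $x(0)\omega=0$ and $x(1)\omega=x$. The first equality shows that $t$ is $\g$-invariant, because $t\mapsto\omega_t$ is injective and $\g$-equivariant. By (\ref{esug}), the second reads
$$2\sum_i\kappa(x,a_i)b_i=(1-C_t)x.$$
The operator $1-C_t$ is invertible by Lemma \ref{lnil}. Hence the radical of $\kappa$ is zero.

It remains to exclude generators of weight greater than one. Let $\g_-$ be the Lie algebra spanned by the $a(-k)$ with $a\in\g$ and $k\ge1$. Order the operators in (\ref{emon}) so that those from $\g_-$ stand on the left. Let $B$ be the span of the ordered monomials which involve no generator of weight one. By freeness and the Poincar\'e--Birkhoff--Witt theorem, the multiplication map $U(\g_-)\otimes B\to V$ is bijective. Thus
\begin{equation}\label{esplit}
V=\g_-V\oplus B.
\end{equation}
From $\omega=\omega_t$ we get
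$$L(-1)=2\sum_i\sum_{k\ge1}a_i(-k)b_i(k-1),$$
so $L(-1)V\subseteq\g_-V$. If a generator $x^j$ had weight at least two, then $L(-1)x^j=x^j_{-2}\1$ would be a nonzero vector of $B$, contrary to (\ref{esplit}). Therefore $X=\g$.

The natural map $V(\g,\kappa)\to V$ now sends a basis to a basis, so it is an isomorphism of vertex algebras. The conformal vector of $V$ satisfies (\ref{echar}), so it is the one in Proposition \ref{psolv}. This proves (4).

Finally assume (4). Then $A_g(V)=\C$ by Theorem \ref{tdk}, and (1) follows from Proposition \ref{pscalar}. The remaining assertions follow from Propositions \ref{pscalar} and \ref{psolv} and Theorem \ref{tdlm} (3). \qed

\begin{coro}
Let $V$ be freely generated of CFT type and let $g$ have order two. Then $V$ is $g$-rational if and only if $V$ is a Heisenberg vertex operator algebra with its standard conformal vector and $g=-1$ on $V_1$.
\end{coro}

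\pf An involution without nonzero fixed vectors is $-1$, and $-1$ is an automorphism of $\g$ only if $\g$ is abelian. \qed

For larger orders there are many more examples.

\begin{theorem}\label{tfam}
Let $T\ge3$ and $n\ge6$. There are uncountably many pairwise nonisomorphic simple self-dual vertex operator algebras of CFT type with the following properties.

(1) The central charge is $6n$ and the graded dimension is $\prod_{k\ge1}(1-q^k)^{-6n}$.

(2) The weight one Lie algebra is nilpotent and not abelian.

(3) For some automorphism $g$ of order $T$, the algebra is $g$-rational and has exactly one irreducible $g$-twisted module.

All but countably many of them have no form over the field of algebraic numbers.
\end{theorem}

\pf Let $U=U_1\oplus U_2$ with $\dim U_1=2n$ and $\dim U_2=n$. Put
$$P=\Lambda^2U_1^*\otimes U_2^*\subset\Lambda^3U^*.$$
For $\eta\in P$ define a Lie algebra $\g_\eta=U\oplus U^*$ by requiring $U^*$ to be central and
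$$[u,v]=\eta(u,v,\cdot)\in U^*\qquad(u,v\in U).$$
It is nilpotent. Let $\kappa$ be the symmetric form for which $U$ and $U^*$ are isotropic and naturally paired. It is nondegenerate, and it is invariant because $\kappa([u,v],w)=\eta(u,v,w)$ is alternating. Put $V_\eta=V(\g_\eta,\kappa)$.

Let $\zeta$ be a primitive $T$-th root of unity. Let $g$ act as $\zeta$ on $U_1$, as $\zeta^{-2}$ on $U_2$, and contragrediently on $U^*$. Then $g$ has order $T$ and preserves $\eta$ and $\kappa$. It has no nonzero fixed vector since $T\ge3$. By Proposition \ref{psolv} and Theorem \ref{tmain}, the algebra $V_\eta$ satisfies (1)--(3) whenever $\eta\ne0$.

Let $P'$ be the Zariski open set of those $\eta\in P$ for which $\eta(u,\cdot,\cdot)\ne0$ for all nonzero $u\in U$. It is not empty: it contains $\sum_j\beta_j\otimes e_j$, where $\{e_j\}$ is a basis of $U_2^*$ and the $\beta_j\in\Lambda^2U_1^*$ are linearly independent with $\beta_1$ nondegenerate.

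For $\eta\in P'$ the center of $\g_\eta$ is $U^*$, and the form $\kappa([x,y],z)$ induces $\eta$ on $\g_\eta/U^*=U$. An isomorphism of vertex operator algebras preserves the bracket and the form in weight one. Hence if $\eta,\eta'\in P'$ and $V_\eta\cong V_{\eta'}$, then $\eta$ and $\eta'$ lie in the same $GL(U)$-orbit. Each orbit has dimension at most $9n^2$, whereas
$$\dim P=n^2(2n-1)>9n^2.$$
So $P'$ is not covered by countably many orbits, and there are uncountably many isomorphism classes.

A form of $V_\eta$ over the algebraic numbers gives a form of the pair $(\g_\eta,\kappa)$, and this pair determines $V_\eta$. There are only countably many such pairs over a countable field, which proves the last assertion. \qed

We close with what remains open. By Theorems \ref{tgrowth} and \ref{tmain}, a self-dual counterexample of CFT type to the Dong--Jiang criterion would have at most exponential growth, and would have relations among its strong generators. The arguments above do not treat such algebras in general, even when the strong generators are finite in number.

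\end{document}
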